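\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\girth}{\textit{girth}}
\newcommand{\hubs}{\textit{Hubs}}
\newcommand{\bag}{\textit{bag}}
\newcommand{\tO}{\widetilde{O}}

\title{Computing the Girth of a Minor-Free Digraph\\ in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em girth} of a digraph with nonnegative arc weights is the least
weight of a directed cycle.  Near-linear-time algorithms for it are
known for planar digraphs and for digraphs of bounded genus.  For
$n$-node digraphs that exclude an arbitrary fixed minor, the best
previous bound is $O(n^{3/2})$, which follows from the separator
theorem.  We give a deterministic algorithm that runs in $n^{1+o(1)}$
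time.  Apart from one computation of a Robertson--Seymour
decomposition, it takes $O(n\log^{O(1)}n)$ time.
\end{abstract}

\section{Introduction}

Let $G$ be a digraph with nonnegative real arc weights and with no
loops or parallel arcs.  Two opposite arcs are allowed, and they form a
cycle.  We write $\girth(G)$ for the least weight of a directed cycle
of $G$, or $\infty$ if there is none.  For a graph $H$, we call $G$
{\em $H$-minor-free} if $H$ is not a minor of the underlying undirected
graph of $G$.

The girth of a general digraph with $n$ nodes and $m$ arcs can be found
in $O(mn)$ time~\cite{OrlinS17}, and a long line of work has shown how
much better one can do on planar inputs.  For undirected planar graphs,
the algorithms of Djidjev~\cite{Djidjev10}, of Chalermsook,
Fakcharoenphol, and Nanongkai~\cite{ChalermsookFN04}, and of Weimann
and Yuster~\cite{WeimannY10} led to the $O(n)$ bound of Chang and
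Lu~\cite{ChangL13} for unit weights and the $O(n\log\log n)$ bound of
\L\k{a}cki and Sankowski~\cite{LackiS11} for general weights.  Chang
and Lu recorded a bound of $O(n^{3/2})$ for planar
digraphs~\cite{WeimannY10}, and they asked whether their own result
extends to bounded genus.  The bound for planar digraphs was lowered to
$O(n\log^3n)$ by Wulff-Nilsen~\cite{WulffNilsen09}, to
$O(n\log n\log\log n)$ by Liang and Lu~\cite{LiangL17}, and to
$O(n\log\log n)$ by Mozes, Nikolaev, Nussbaum, and
Weimann~\cite{MozesNNW18}, who also obtained near-linear time for
bounded genus.

All of these near-linear algorithms for digraphs use the fact that two
paths that cross in the drawing share a node.  That fact is not
available in $H$-minor-free digraphs.  There the best bound known to us
is still $O(n^{3/2})$: compute shortest paths in linear
time~\cite{HenzingerKRS97,TazariM09} from each node of an
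$O(\sqrt n)$-node balanced separator~\cite{AlonST90,BonnetKLLM25}, and
recurse.  We reach the optimal exponent for every proper minor-closed
class.

\begin{theorem}
\label{thm:main}
Fix a graph $H$.  The girth of an $n$-node $H$-minor-free digraph with
nonnegative real weights can be computed deterministically in
$n^{1+o(1)}$ time.  If the decomposition of Theorem~\ref{thm:structure}
is given, then the time is $O(n\log^{O(1)}n)$, where the exponent of
the logarithm does not depend on $H$.
\end{theorem}

The decomposition depends on neither the weights nor the directions.
We obtain it from the recent algorithm of Hajiaghayi and
JafariRaviz~\cite{HajiaghayiJ26}, which is the only source of the
$n^{o(1)}$ factor.

{\em Related work.}  Mozes and Prigan~\cite{MozesP26} construct an
exact distance oracle for a planar digraph in $n^{1+o(1)}$ time, which
gives another almost-linear algorithm for its girth.  For weighted
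$K_h$-minor-free digraphs, Karczmarz and Zheng~\cite{KarczmarzZ25} give
an exact oracle with $O(n^{2-1/(4h-1)})$ space.  They point out that
the Monge and Voronoi techniques behind the planar results do not seem
to reach past bounded genus.  For undirected planar graphs, girth is
dual to minimum cut, for which a randomized linear-time algorithm was
recently announced~\cite{GholamiHM26}.

Several of our steps have known sources.  Cutting a plane graph along a
shortest path that an optimal cycle crosses only once goes back to
Reif~\cite{Reif83}.  It was applied to girth in~\cite{ChalermsookFN04}
and to directed girth in~\cite{LiangL17,MozesNNW18}.  We cut the
surface by a tree--cotree decomposition~\cite{Eppstein03} and glue
copies of the pieces along a crossing sequence, as Kutz~\cite{Kutz06}
does.  Abraham and Gavoille~\cite{AbrahamG06} separate undirected
minor-free graphs by shortest paths and vortex bags, and the idea of
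thinning a path decomposition by deleting a shortest path also appears
in~\cite{AbrahamFGN18}.  Our main new ingredient is the treatment of
exact directed distances through a vortex in
Sections~\ref{sec:task2} and~\ref{sec:task3}.

{\em Overview.}  The structure theorem reduces the problem to a digraph
drawn on a surface of bounded genus, with vortices attached along the
boundary.  We cut the surface into two disks along $O(1)$ shortest
paths.  Some shortest cycle meets each of these paths in at most one
subpath.  It therefore either lies in one disk, where we find it by
recursion, or unrolls into a path from the left end to the right end of
a ``strip'' glued from $O(1)$ copies of the disks.  It remains to
compute $O(n)$ left-to-right distances in a strip.  For a planar strip
this is the multiple-source shortest-path problem solved by
Klein~\cite{Klein05}.  Our strips, however, have vortices along the top
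and the bottom.  A shortest path may enter and leave them any number of
times, and two paths may cross inside a vortex without meeting.

One cannot hit all paths that use a vortex by a few nodes, since they
may bounce off it at many different places, like rays off a mirror.  We
show that $O(1)$ ``hubs'' do suffice for the paths that use {\em two}
prescribed stretches of vortex (Lemma~\ref{lem:hubs}).  To find the
hubs, we compare an unknown shortest path $P$ with a reference walk $W$
that runs from an end of a stretch to an end of a stretch.  If $W$
meets both the beginning and the end of $P$, then $P$ can be rerouted
along $W$.  Otherwise $W$ has slipped past $P$ through the vortex bag
where $P$ first enters or last leaves.  We then delete part of $W$ and
try again.  Since bags are small, we succeed after $O(1)$ attempts,
although we never learn which bags these are.

We compute hubs for every interval of a binary search tree over the
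vortex.  Whatever a shortest path does between its first entry and its
last exit can then be replaced by two arcs through a hub of one
interval.  Intervals of equal depth are disjoint, so these arcs can be
drawn without crossings between two copies of the planar part.  The
distances across the strip are thus determined by $O(1)$ hubs and
$O(\log n)$ planar digraphs, to which Klein's algorithm applies.

Section~\ref{sec:prelim} collects the tools and reduces
Theorem~\ref{thm:main} to a main lemma.  Section~\ref{sec:framework}
divides the proof of that lemma into three tasks, which are carried out
in Sections~\ref{sec:task1}, \ref{sec:task2}, and~\ref{sec:task3}.
Section~\ref{sec:conclude} ends with extensions and open questions.

\section{Preliminaries}
\label{sec:prelim}

The graph $H$ is fixed, and constants may depend on it.  Every graph
that we construct has size $O(n)$.  We write $\tO(k)$ for
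$O(k\log^{O(1)}n)$ with an absolute exponent.  Weights can be added,
subtracted, and compared in unit time.

Walks are directed unless we say otherwise.  A {\em path} repeats no
node.  We write $P[x,y]$ for the part of a walk $P$ between specified
occurrences of $x$ and $y$, and $d_G(x,y)$ for the distance from $x$ to
$y$ in $G$.  A closed walk with at least one arc contains a cycle, so
its weight is at least the girth.  One run of Dijkstra's algorithm from
$x$ yields the least weight of a cycle through $x$.

\subsection{Distances in plane digraphs}

\begin{lemma}[Klein~\cite{Klein05}]
\label{lem:mssp}
A plane digraph of size $N$ with nonnegative weights can be
preprocessed in $O(N\log N)$ time so that the distance from any node on
the outer face to any node can be reported in $O(\log N)$ time.
\end{lemma}

\begin{lemma}[Fakcharoenphol and Rao~\cite{FakcharoenpholR06}, Kaplan
et al.~\cite{KaplanMNS17}]
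\label{lem:fr}
Let $D_0$ be a strongly connected plane digraph whose outer face is
bounded by a simple cycle, preprocessed by Lemma~\ref{lem:mssp}.  Let
$R$ be a $k$-node digraph that consists of $O(k)$ explicit arcs of
nonnegative weight and $O(1)$ implicit complete digraphs.  Each
complete digraph is on copies of some outer nodes of $D_0$ and is
weighted by $d_{D_0}$.  Then a shortest-path tree of $R$ from or to any
given node can be computed in $\tO(k)$ time.
\end{lemma}

This is the implementation of Dijkstra's algorithm
in~\cite{FakcharoenpholR06}.  It splits each complete digraph into
Monge matrices of total side length $O(k\log k)$, and it needs only
single entries of these matrices and minima of intervals of their rows.
Lemma~\ref{lem:mssp} supplies the entries.  The structure
of~\cite{KaplanMNS17} supplies the minima after preprocessing time
near-linear in the side length.

\subsection{Almost embeddings and fringed digraphs}

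The {\em torso} of a bag of a tree decomposition is the graph induced
by the bag, with its intersection with each adjacent bag made into a
clique.  The {\em adhesion} is the largest size of such an
intersection.  A {\em $c$-almost embedding} of a graph $J$ consists of
a set $A$ of at most $c$ {\em apices} and an expression
$J-A=J_0\cup J_1\cup\dots\cup J_b$ with $b\le c$, as follows.  The
graph $J_0$ is embedded in a surface of Euler genus at most $c$.  The
{\em vortices} $J_1,\dots,J_b$ are pairwise disjoint and are attached
along pairwise disjoint closed disks of the surface.  The disk of $J_i$
meets the drawing exactly in the common nodes $\omega_1,\dots,\omega_L$
of $J_0$ and $J_i$, which lie on its boundary in this order.  Finally,
$J_i$ has a path decomposition $(Y_1,\dots,Y_L)$ with $\omega_j\in Y_j$
and $|Y_j|\le c$.

\begin{theorem}[{Robertson and Seymour~\cite{RobertsonS03}, Hajiaghayi
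and JafariRaviz~\cite[Theorem~2.1]{HajiaghayiJ26}}]
\label{thm:structure}
There is a constant $c=c(H)$ and a deterministic $n^{1+o(1)}$-time
algorithm that, given an $n$-node $H$-minor-free graph, returns a tree
decomposition of adhesion at most $c$ in which each torso has at most
$c$ nodes or comes with a $c$-almost embedding.  The whole output has
size $O(n)$.
\end{theorem}

We work with the following normal form.  Let $\kappa=2c$, where we may
assume $c\ge1$.

\begin{definition}
\label{def:fringed}
{\em A {\em fringed digraph} is given by a triangulation of a compact
connected surface $\Sigma$ with nonempty boundary and with Euler
characteristic $\chi(\Sigma)\ge1-\kappa$.  Its {\em base} consists of
the nodes of the triangulation and both arcs of every edge.  Each
boundary node $v$ has a {\em column} $B(v)$, a possibly empty set of at
most $\kappa$ further nodes.  The columns are pairwise disjoint.  Every
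arc outside the base is a {\em fringe arc}.  A fringe arc has both ends
in $B(v)\cup\{v\}$ for some boundary node $v$, or both ends in
$B(v)\cup B(v')$ for some boundary edge $vv'$.  All weights are
nonnegative.}
\end{definition}

A fringed digraph with $N$ triangles has $O(N)$ nodes and arcs.

\begin{lemma}
\label{lem:normal}
Let $G$ be a digraph whose underlying graph is a subgraph of a graph
given by a $c$-almost embedding of size $m$ without apices.  Let $M$ be
one plus the total weight of $G$.  In $O(m)$ time one can compute a
fringed digraph $G'$ such that $\girth(G')=\girth(G)$ if $G$ has a
cycle, and $\girth(G')\ge M$ otherwise.
\end{lemma}

\begin{proof}
Remove the interiors of the vortex disks from the surface.  If there is
no vortex, remove a small disk inside a face instead, and place three
new nodes on its boundary.  After each $\omega_j$ place two new nodes
on the boundary, and assign the bag $Y_j$ to these two nodes and to
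$\omega_j$.  Triangulate the surface by adding $O(m)$ interior nodes
and $O(m)$ edges, without subdividing any edge of $J_0$.  The arcs of
$G$ on edges of $J_0$ keep their weights.  All other arcs of the base
get weight $M$.

Let $x$ be a node of a vortex.  The boundary nodes whose bags contain
$x$ are consecutive.  Call one of them the {\em home} of $x$, choosing
$x$ itself if $x$ is some $\omega_j$.  For each of these boundary nodes
$v$, put two nodes $x_v^-$ and $x_v^+$ into $B(v)$.  Join consecutive
nodes $x^-_v$ by zero-weight arcs directed toward the home, and
consecutive nodes $x^+_v$ by zero-weight arcs directed away from it.
At the home $v$, add the zero-weight path $(x_v^-,x,x_v^+)$ if $v=x$,
and the zero-weight arc $(x_v^-,x_v^+)$ otherwise.  This is the {\em
gadget} of $x$.  For each remaining arc $(x,y)$ of $G$, choose a
boundary node $v$ whose bag contains $x$ and $y$, and add an arc
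$(x_v^+,y_v^-)$ of the same weight.

The result $G'$ is a fringed digraph.  Each gadget is acyclic, and it
contains a zero-weight path from every node where an arc enters it to
every node where an arc leaves it.  Hence every cycle of $G$ yields a
closed walk of $G'$ of the same weight, and every cycle of $G'$ of
weight less than $M$ yields a nonempty closed walk of $G$ of the same
weight.
\end{proof}

\subsection{Reducing the theorem to the main lemma}

\begin{lemma}[main lemma]
\label{lem:main}
The girth of a fringed digraph with $N$ triangles can be computed in
$\tO(N)$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be the tree of the decomposition in
Theorem~\ref{thm:structure}.  For a subtree $T'$, let $U(T')$ be the
set of nodes of $G$ all of whose bags lie in $T'$.  We compute
$\girth(G[U(T')])$ recursively, starting from $T'=T$.

Let $t$ be a centroid of $T'$, and let $T_1,\dots,T_k$ be the
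components of $T'-t$.  Then $U(T')$ is the disjoint union of
$Y=U(T')\cap\bag(t)$ and the sets $U_i=U(T_i)$.  The neighbors of $U_i$
in $U(T')\setminus U_i$ lie in $S_i=Y\cap\bag(t_i)$, where $t_i$ is the
neighbor of $t$ in $T_i$.  We have $|S_i|\le c$.  For $x,y\in S_i$, let
$\delta_i(x,y)$ be the least weight of a walk from $x$ to $y$ that has
at least one inner node and has all its inner nodes in $U_i$.  These
values take $O(1)$ runs of Dijkstra's algorithm on arcs incident to
$U_i$.

Let $G_t$ be $G[Y]$ together with an arc $(x,y)$ of weight
$\delta_i(x,y)$ for each $i$ and all distinct $x,y\in S_i$ for which
this value is finite.  Of parallel arcs we keep a lightest one.  By
considering whether a cycle has no node, one node, or several nodes in
$Y$, we get
\[
\girth(G[U(T')])=\min\Bigl\{\min_i\girth(G[U_i]),\
\min_{i,\,x\in S_i}\delta_i(x,x),\ \girth(G_t)\Bigr\}.
\]
The underlying graph of $G_t$ is a subgraph of the torso of $t$.  If
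the torso has at most $c$ nodes, we compute $\girth(G_t)$ directly.
Otherwise we find a shortest cycle through each apex by Dijkstra's
algorithm, delete the apices, and apply Lemmas~\ref{lem:normal}
and~\ref{lem:main}.

Each torso is processed once, and the torsos have total size $O(n)$.
The recursion has depth $O(\log n)$, and the sets $U(T')$ at one depth
are disjoint.  Thus the time after the decomposition is $\tO(n)$.
\end{proof}

\section{Framework: fringed disks, strips, and hubs}
\label{sec:framework}

A {\em fringed disk} $D$ has as its base a strongly connected plane
digraph $D_0$ whose outer face is bounded by a simple cycle
$v_1,\dots,v_L$, ignoring directions.  The base need not be
triangulated.  The columns $B_i=B(v_i)$ and the fringe arcs are as in
Definition~\ref{def:fringed}.  We write $|D|$ for the number of nodes
and arcs.

The indices $1,\dots,L$, in cyclic order, are the {\em positions}.  An
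{\em interval} is a nonempty proper set of consecutive positions.  Let
$I$ be a set of positions.  A {\em boundary node of $I$} is a node
$v_i$ with $i\in I$.  An {\em $I$-node} is a node of a column $B_i$
with $i\in I$.  Let $D[I]$ be the subgraph induced by the base and the
$I$-nodes.  Two disjoint intervals are {\em separated} if the remaining
positions form two intervals, called the {\em gaps}.  No arc joins an
$I_1$-node to an $I_2$-node when $I_1$ and $I_2$ are separated.

\begin{definition}
{\em A {\em strip} is a fringed disk $D$ whose positions are
partitioned into four intervals $S,I_1,S',I_2$, in this cyclic order,
such that the columns of $S$ and $S'$ are empty.  The {\em strip
problem} is to compute $d_D(v_p,v_q)$ for $O(|D|)$ given pairs
$(p,q)\in S\times S'$.}
\end{definition}

\begin{definition}
\label{def:hubs}
{\em Let $I_1$ and $I_2$ be separated intervals of a fringed disk $D$,
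and let $\Gamma=D[I_1\cup I_2]$.  A {\em hub set} for $(I_1,I_2)$ is a
set $Z$ of boundary nodes of $I_1\cup I_2$ such that, for all positions
$p,q\notin I_1\cup I_2$,
\[
d_\Gamma(v_p,v_q)=\min\Bigl\{d_{D[I_1]}(v_p,v_q),\
d_{D[I_2]}(v_p,v_q),\
\min_{h\in Z}\bigl(d_\Gamma(v_p,h)+d_\Gamma(h,v_q)\bigr)\Bigr\}.
\]}
\end{definition}

We prove Lemma~\ref{lem:main} by completing three tasks.
\begin{itemize}
\item {\em Task 1.}  Reduce the girth of a fringed digraph to the
  girths of two smaller ones and $O(1)$ strip problems.
\item {\em Task 2.}  Find a hub set of constant size, in time
  near-linear in $|I_1|+|I_2|$.
\item {\em Task 3.}  Use hub sets to solve the strip problem in
  near-linear time.
\end{itemize}

The next lemma says that a path in the base, together with the columns
at its ends, separates a fringed disk.

\begin{lemma}
\label{lem:cross}
Let $A$ be a path in $D_0$ between $v_i$ and $v_j$, where $i\ne j$.
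Suppose that position $k$ lies on one of the two closed arcs of the
boundary between $i$ and $j$, and that position $l$ lies on the other.
Then every walk in $D$ between $v_k$ and $v_l$, even one that ignores
directions, contains a node of $A$ or of $B_i\cup B_j$.
\end{lemma}

\begin{proof}
We may assume $k,l\notin\{i,j\}$.  Surround the base by a cycle of new
nodes $c_1,\dots,c_L$, and join each $c_r$ to $v_r$.  Mapping each
column $B_r$ to $c_r$ turns the given walk into a walk in this plane
graph, which we extend to a walk between $c_k$ and $c_l$.  The path $A$
extended to $c_i$ and $c_j$ separates $c_k$ from $c_l$ in the closed
disk bounded by the new cycle.  So the walk contains $c_i$, $c_j$, or a
node of $A$.
\end{proof}

\section{Task 1: cutting along shortest paths}
\label{sec:task1}

\begin{lemma}
\label{lem:cut}
Let $G$ be a fringed digraph with $N\ge2$ triangles.  In $\tO(N)$ time
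one can compute $O(1)$ marked nodes of $G$, two fringed digraphs $G'$
and $G''$, and $O(1)$ strip problems of size $O(N)$, with the following
properties.  The numbers of triangles of $G'$ and $G''$ add up to $N$,
and each is at most $(2N+1)/3$.  Moreover, $\girth(G)$ is the smallest
of
\begin{enumerate}[\quad (a)]
\item the weights of the cycles through marked nodes,
\item $\girth(G')$ and $\girth(G'')$, and
\item the distances requested in the strip problems.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em The forest.}  For a node $x$ of the base, let $\phi(x)$ be its
distance in the base from the set of boundary nodes.  Let $F$ be a
corresponding shortest-path forest in which the roots are exactly the
boundary nodes and the arcs point away from the roots.  Put $\phi=0$ on
the columns.  Every arc $(x,y)$ of $G$ has weight at least
$\phi(y)-\phi(x)$, with equality on $F$.  Hence every directed path of
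$F$ is a shortest path of $G$.

{\em The cut.}  Consider the dual graph whose nodes are the triangles
and whose edges are the interior edges of $\Sigma$ that are not in $F$.
It is connected.  Indeed, the edge of $F$ between a node $x$ and its
parent can be bypassed by going around $x$, and the edges to the
children of $x$ can be bypassed inductively.  Let $T^*$ be a spanning
tree of the dual graph, and let $X_0$ be the set of its other edges.
Since $F$ has one edge for each interior node, and the boundary has
equally many nodes and edges, Euler's formula gives
$|X_0|=1-\chi(\Sigma)\le\kappa$.  The tree $T^*$ has maximum degree at
most three, so it has an edge $e$ whose removal leaves two parts with
at most $(2N+1)/3$ triangles each.  Let $X=X_0\cup\{e\}$, viewed as a
set of edges of $\Sigma$.  Let $K$ consist of $X$ and the paths of $F$
from the roots to the ends of the edges in $X$.

Cutting $\Sigma$ along $K$ leaves two disks.  To see this, start from
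the separate triangles and glue them along the edges of $T^*-e$, which
gives two disks.  Then glue along the edges of $F$ outside $K$,
treating children before parents.  When the edge from a node $x$ to its
parent is treated, all other edges at $x$ have been glued.  So the two
copies of this edge are consecutive on the boundary of one disk.  That
boundary also contains a copy of $e$, and hence gluing the two copies
leaves a disk.

A {\em corner} is an end of an edge of $X$, a root that belongs to $K$,
or a node with at least two children in $K$.  There are $O(1)$ corners.
We mark the corners and the nodes in their columns.  Every other node
of $K$ is an interior node of $\Sigma$ with one parent and one child in
$K$.  The corners thus divide $K\cap F$ into $O(1)$ directed paths of
$F$, called {\em branches}.  After the cut, each branch appears as two
paths on the boundaries of the disks, called its {\em sides}.  Distinct
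sides share no edge and no inner node.

A node of the base outside $K$ has exactly one copy in the two disks.
If it is a boundary node of $\Sigma$, it keeps its column.  The copies
of nodes of $K$ get empty columns, and we keep every fringe arc that
has no marked end.  This defines $G'$ and $G''$, which we call the {\em
pieces}.  Every walk in a piece projects to a walk of $G$ with the same
weight and the same number of arcs.

{\em The strips.}  A {\em pattern} is a sequence
$(\sigma_1,\tau_1,\dots,\sigma_r,\tau_r)$ of sides, where $r\ge1$ is at
most the number of branches, such that for each $j$
\begin{itemize}
\item $\sigma_j$ and $\tau_j$ are distinct sides in the same piece, and
\item $\tau_j$ and $\sigma_{j+1}$ are sides, possibly equal, of the
  same branch, with indices taken modulo $r$.
\end{itemize}
There are $O(1)$ patterns.  Given a pattern in which $\sigma_1$ has an
inner node, take for each $j$ a fresh copy of the piece that contains
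$\sigma_j$ and $\tau_j$.  For each $j<r$, glue $\tau_j$ in the $j$th
copy to $\sigma_{j+1}$ in the next copy, identifying copies of the same
node.  Each step glues two disks along a boundary path whose nodes have
empty columns, so the result is a fringed disk.  It is a strip in which
$S$ and $S'$ are the positions of the inner nodes of $\sigma_1$ in the
first copy and of $\tau_r$ in the last copy.  For each inner node $x$
of the branch of $\sigma_1$, we request the distance from the copy of
$x$ in $S$ to the copy of $x$ in $S'$.  These copies are distinct, so a
walk between them projects to a nonempty closed walk of $G$.  Therefore
all values in (a), (b), and (c) are at least $\girth(G)$.

{\em The shortest cycle.}  Among the cycles of weight $\girth(G)$, let
$C$ have the fewest arcs outside $F$.  Suppose that $C$ contains two
distinct nodes $x$ and $y$ of a branch $Q$, with $x$ before $y$ on $Q$.
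Replacing $C[x,y]$ by the shortest path $Q[x,y]$ gives a nonempty
closed walk of no larger weight.  If $C[x,y]$ had an arc outside $F$,
this walk would contain a cycle that contradicts the choice of $C$.
Hence $C[x,y]=Q[x,y]$.  It follows that the nodes of $C$ on any branch
form a single common subpath, which we call a {\em contact}.

If $C$ has a marked node, then (a) accounts for it, so assume that it
has none.  If $C$ has no node of $K$, it is a cycle of a piece.
Otherwise $C$ alternates between $r\ge1$ contacts, on distinct branches
$Q_1,\dots,Q_r$, and $r$ {\em excursions}.  The $j$th excursion leads
from the last node of the $j$th contact to the first node of the next
one, and it has no inner node in $K$.  It therefore lifts to a walk in
one piece, from an inner node of a side $\sigma_j$ of $Q_j$ to an inner
node of a side $\tau_j$ of $Q_{j+1}$.  (If the excursion is a single
arc on an edge of $K$, lift it to either side.)

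If $\sigma_j=\tau_j$ for some $j$, then $r=1$.  The contact can be
lifted to the same side, so $C$ is a cycle of a piece.  Otherwise the
sides form a pattern.  Follow each excursion in its own copy, and then
follow the next contact along $\tau_j$.  This lifts $C$ to a walk
between a requested pair of the corresponding strip.  In every case one
of the values in (a), (b), and (c) is at most $\girth(G)$.
\end{proof}

\section{Task 2: computing a hub set}
\label{sec:task2}

\begin{lemma}
\label{lem:hubs}
Let $D$ be a fringed disk whose base has been preprocessed by
Lemma~\ref{lem:mssp}.  For any separated intervals $I_1$ and $I_2$, a
hub set of size $O(1)$ can be computed in $\tO(|I_1|+|I_2|)$ time.
\end{lemma}

Throughout this section $\Gamma=D[I_1\cup I_2]$.  If $I$ is one of the
two intervals, then $\bar I$ denotes the other.

\subsection{Routes and the search tree}

A {\em type} consists of two intervals $I,J\in\{I_1,I_2\}$, a boundary
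node $x$ at an end of $I$, a boundary node $y$ at an end of $J$, and a
{\em mode}, which is {\em single} or {\em multiple}.  In the single
mode we require $J=\bar I$.  There are at most $32$ types.

Fix a type.  Let $Z_1$ be a set of $I$-nodes and $Z_3$ a set of
$J$-nodes.  A {\em $(Z_1,Z_3)$-route} is a walk $R$ with a division
$R=R_1R_2R_3$ into three consecutive, possibly trivial, parts such that
$R_1$ lies in $D[I]-Z_1$, $R_3$ lies in $D[J]-Z_3$, and the following
holds.
\begin{itemize}
\item In the single mode, $R_2$ is a walk in the base $D_0$ from a
  boundary node of $I$ to a boundary node of $J$.
\item In the multiple mode, $R_2$ is a walk in $\Gamma$ from a boundary
  node of $\bar I$ to a boundary node of $\bar J$.
\end{itemize}
The {\em reference} of $(Z_1,Z_3)$ is a fixed $(Z_1,Z_3)$-route
$W=W_1W_2W_3$ from $x$ to $y$ of minimum weight.  It exists because
the base is strongly connected.

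For each type we build a complete binary tree of height $2\kappa$ whose
vertices are pairs $(Z_1,Z_3)$.  The root is $(\emptyset,\emptyset)$.
The left child of a pair with reference $W$ is obtained by adding the
column nodes of $W_1$ to $Z_1$.  The right child is obtained by adding
the column nodes of $W_3$ to $Z_3$.  Let $Z$ consist of both ends of
$W_2$, for the references $W$ of all pairs in all these trees.  Then
$Z$ is a set of $O(1)$ boundary nodes of $I_1\cup I_2$.

To compute a reference, form a digraph with three layers, one for each
part of a route.  Each layer has a copy of the boundary nodes of
$I_1\cup I_2$, with the complete digraph weighted by $d_{D_0}$.  It
also has a copy of the column nodes and fringe arcs that the part may
use.  Zero-weight arcs lead from each layer to the next at the boundary
nodes where the next part may begin.  A shortest path from $x$ in the
first layer to $y$ in the third represents a reference.  It shows the
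column nodes of each part and the ends of $W_2$, which is all that we
need.  By Lemma~\ref{lem:fr}, $Z$ is computed in $\tO(|I_1|+|I_2|)$
time.

\subsection{Correctness}

\begin{proof}[Proof of Lemma~\ref{lem:hubs}]
We show that $Z$ is a hub set.  Let $p,q\notin I_1\cup I_2$, and let
$P$ be a shortest path in $\Gamma$ from $s=v_p$ to $t=v_q$.  If $P$
lies in $D[I_1]$ or $D[I_2]$, there is nothing to prove.  So assume
that $P$ has both an $I_1$-node and an $I_2$-node.  It suffices to find
a shortest walk from $s$ to $t$ in $\Gamma$ that contains a node of $Z$
or lies in the base.

{\em The type of $P$.}  Let the first column node of $P$ lie in $B_a$
and the last one in $B_b$.  Let $I$ and $J$ be the intervals among
$I_1,I_2$ that contain $a$ and $b$, respectively.  The prefix
$\alpha=P[s,v_a]$ and the suffix $\beta=P[v_b,t]$ lie in the base.
They are disjoint because $P$ is a path.  Let $x$ be the boundary node
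at the end of $I$ next to the gap that contains $p$.  Let $y$ be the
boundary node at the end of $J$ next to the gap that contains $q$.
Since $\Gamma$ has no node of $B_p\cup B_q$, Lemma~\ref{lem:cross}
gives two facts about walks in $\Gamma$, even when directions are
ignored.
\begin{enumerate}[\quad (F1)]
\item Every walk between $x$ and a boundary node of $\bar I$ meets
  $\alpha$ or $B_a$.
\item Every walk between $y$ and a boundary node of $\bar J$ meets
  $\beta$ or $B_b$.
\end{enumerate}

If all $I$-nodes of $P$ precede all its $\bar I$-nodes, then
$J=\bar I$, and we choose the single mode.  In this case let $P_1$ end
just after the last $I$-node, and let $P_3$ begin just before the first
$J$-node.  Otherwise we choose the multiple mode.  Then let $P_1$ end
just before the first $\bar I$-node, and let $P_3$ begin just after the
last $\bar J$-node.  Here the first $\bar I$-node does not come after
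the last $\bar J$-node: this is clear if $J=I$, and it is the
definition of the mode if $J=\bar I$.

In both modes we obtain a division $P=P_1P_2P_3$ that makes $P$ an
$(\emptyset,\emptyset)$-route of the chosen type, with
$\alpha\subseteq P_1$ and $\beta\subseteq P_3$.

{\em Descending the tree.}  Call a pair $(Z_1,Z_3)$ {\em safe} if $P_1$
avoids $Z_1$ and $P_3$ avoids $Z_3$.  The root of the tree for the type
of $P$ is safe.  Consider a safe pair with reference $W$, and the
following two events.
\begin{enumerate}[\quad (E1)]
\item $W_1$ is disjoint from $P_1$ and contains a node of $B_a$.
\item $W_3$ is disjoint from $P_3$ and contains a node of $B_b$.
\end{enumerate}
If (E1) occurs, then the left child is safe.  Its first set contains
more nodes of $B_a$ than $Z_1$ does, since $W_1$ avoids $Z_1$.  If (E2)
occurs, then the right child is safe, and its second set contains more
nodes of $B_b$ than $Z_3$ does.  The quantity
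$|Z_1\cap B_a|+|Z_3\cap B_b|$ is at most $2\kappa$.  Hence after at
most $2\kappa$ steps we reach a safe pair for which neither event
occurs.  Fix this pair and its reference $W$.

{\em Two meeting points.}  If $W_1$ meets $P_1$, let $u$ be a common
node, regarded as a node of $W_1$.  Otherwise $W_1$ avoids both
$\alpha$ and $B_a$, because (E1) does not occur.  By (F1), this is
impossible in the multiple mode, where $W_1$ ends at a boundary node of
$\bar I$.  In the single mode, $W_1W_2$ ends at a boundary node of
$J=\bar I$, and $W_2$ has no column node.  So (F1) shows that $W_2$
meets $\alpha$, and we let $u$ be a common node, regarded as a node of
$W_2$.

Symmetrically, (F2) gives a node $u'$ that is common to $W_3$ and
$P_3$ if they meet.  If they do not, the mode is single and $u'$ is
common to $W_2$ and $\beta$.

We need $u$ to come no later than $u'$ on $W$.  This is automatic
unless both were taken from $W_2$.  In that case the mode is single,
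and $W_3$ avoids $\beta$ and $B_b$.  Start at $v_a$, which is a
boundary node of $I=\bar J$, go backward along $\alpha$ to $u$, and
then follow $W$ to $y$.  By (F2) this walk meets $\beta$ or $B_b$.
Neither $\alpha$ nor $W_3$ does, and $W_2$ has no column node.  Hence
$W_2$ meets $\beta$ after $u$, and we take $u'$ to be such a node.

{\em The exchange.}  Since $u$ is on $P_1$ and $u'$ is on $P_3$, the
walk
\[
W[x,u]\;P[u,u']\;W[u',y]
\]
is defined, and it contains $P_2$.  Take $P_2$ as its middle part.  Its
first part consists of $W[x,u]$ and a suffix of $P_1$.  This part lies
in $D[I]-Z_1$, because the pair is safe and because $W[x,u]$ enters
$W_2$ only in the single mode, where $W_2$ lies in the base.  Likewise
its third part lies in $D[J]-Z_3$.  So the walk is a
$(Z_1,Z_3)$-route from $x$ to $y$.  By the minimality of $W$, the
weight of $W[u,u']$ is at most that of $P[u,u']$.  Therefore
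\[
P'=P[s,u]\;W[u,u']\;P[u',t]
\]
is a shortest walk from $s$ to $t$ in $\Gamma$.

If $u$ was taken from $W_1$ or $u'$ was taken from $W_3$, then
$W[u,u']$ contains an end of $W_2$, which belongs to $Z$.  Otherwise
the mode is single, and the three parts of $P'$ lie in $\alpha$, $W_2$,
and $\beta$.  Then $P'$ lies in the base.
\end{proof}

\section{Task 3: solving the strip problem}
\label{sec:task3}

\begin{lemma}
\label{lem:strip}
The strip problem for a strip $D$ can be solved in $\tO(|D|)$ time.
\end{lemma}

We first treat paths that use the columns of only one interval.

\begin{lemma}
\label{lem:layers}
Let $I$ be an interval of a fringed disk $D$.  After $\tO(|D|)$
preprocessing time, $d_{D[I]}(v_p,v_q)$ can be reported in $\tO(1)$
time for any positions $p,q\notin I$.
\end{lemma}

\begin{proof}
Preprocess the base by Lemma~\ref{lem:mssp}.  Build a binary tree of
intervals with root $I$ as follows.  For an interval $I'$ with median
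position $m$, the children of $I'$ are the nonempty parts of $I'$
before and after $m$.  The tree has height $O(\log n)$, and intervals
of equal depth are disjoint.

Let $\hubs(I')$ consist of the nodes of $B_m$ and, if $I'$ has two
children, the hub set given by Lemma~\ref{lem:hubs} for these two
separated intervals.  We have $|\hubs(I')|=O(1)$.  For every
$h\in\hubs(I')$ and $i\in I'$, compute $d_{D[I']}(v_i,h)$ and
$d_{D[I']}(h,v_i)$.  To do so, apply Lemma~\ref{lem:fr} to the boundary
nodes, columns, and fringe arcs of $I'$, with the base replaced by the
complete digraph on these boundary nodes.  The time is $\tO(|I'|)$ for
each $I'$, and hence $\tO(|D|)$ in total.

Number the nodes of each set $\hubs(I')$.  For each depth $\ell$ and
each number $j$ used at that depth, define a digraph $\Lambda_{\ell,j}$.
It has two disjoint copies of the base, in which the boundary nodes are
called $v_i'$ and $v_i''$.  For each interval $I'$ of depth $\ell$ that
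has a $j$th hub $h$, it has a new node $h^*$ and, for all $i\in I'$,
\[
\text{an arc $(v_i',h^*)$ of weight $d_{D[I']}(v_i,h)$}
\quad\text{and}\quad
\text{an arc $(h^*,v_i'')$ of weight $d_{D[I']}(h,v_i)$}.
\]
Arcs of infinite weight are omitted.

This digraph is planar.  Draw the two copies as mirror images, with the
boundary nodes of $I$ facing each other at equal heights.  Place each
$h^*$ and its arcs between the copies, within the range of heights of
its interval.  These ranges are disjoint.  The nodes $v_p'$ with
$p\notin I$ stay on the outer face.  There are $O(\log n)$ digraphs
$\Lambda_{\ell,j}$, each of size $O(|D|)$, and we preprocess all of
them by Lemma~\ref{lem:mssp}.

For $p,q\notin I$ we report
\[
\mu=\min\Bigl\{d_{D_0}(v_p,v_q),\
\min_{\ell,j}d_{\Lambda_{\ell,j}}(v_p',v_q'')\Bigr\}.
\]
Every arc of $\Lambda_{\ell,j}$ stands for a walk in $D[I]$ of the same
weight, so $\mu\ge d_{D[I]}(v_p,v_q)$.  For the converse, we prove by
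induction from the leaves that $\mu\le d_{D[I']}(v_p,v_q)$ for every
interval $I'$ of the tree.

Suppose first that some shortest walk $P$ from $v_p$ to $v_q$ in
$D[I']$ contains a node $h\in\hubs(I')$.  This node is a boundary node
of $I'$ or an $I'$-node.  A walk from the base can reach an $I'$-node
only through a boundary node of $I'$, and it can return only through
one.  So $P$ consists of a walk in the base to some $v_i$ with
$i\in I'$, a walk from $v_i$ to $h$, a walk from $h$ to some $v_k$ with
$k\in I'$, and a walk in the base to $v_q$.  If $I'$ has depth $\ell$
and $h$ is its $j$th hub, then $\Lambda_{\ell,j}$ has a walk from
$v_p'$ to $v_q''$ through $v_i'$, $h^*$, and $v_k''$ whose weight is at
most that of $P$.

Suppose now that no shortest walk contains a node of $\hubs(I')$.  Then
every shortest walk avoids $B_m$ and so lies in $D[I'\setminus\{m\}]$.
If $I'$ has no child, this graph is the base, and we are done.  If $I'$
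has one child, we apply the induction hypothesis to it.  If $I'$ has
two children, then the minimum in Definition~\ref{def:hubs} is not
attained by a hub.  It is therefore attained in $D[I'']$ for a child
$I''$, and the induction hypothesis applies again.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strip}]
The intervals $I_1$ and $I_2$ of the strip are separated, and
$D=D[I_1\cup I_2]$.  Preprocess the base by Lemma~\ref{lem:mssp}, and
compute a hub set for $(I_1,I_2)$ by Lemma~\ref{lem:hubs}.  Run
Dijkstra's algorithm in $D$ from and to each of its $O(1)$ nodes.
Apply Lemma~\ref{lem:layers} to $I_1$ and to $I_2$.  The formula in
Definition~\ref{def:hubs} now gives each requested distance in $\tO(1)$
time.
\end{proof}

With the three tasks complete, we prove the main lemma, and with it
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
If $N=1$, the digraph has constant size.  Otherwise apply
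Lemma~\ref{lem:cut}.  Find a shortest cycle through each marked node by
Dijkstra's algorithm, solve the strip problems by
Lemma~\ref{lem:strip}, and recurse on $G'$ and $G''$.  The work outside
the two recursive calls is $\tO(N)$.  The recursion has depth
$O(\log N)$, and the instances at any one depth have at most $N$
triangles in total.  The overall time is $\tO(N)$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclude}

We have shown that directed girth can be computed in almost linear time
in every proper minor-closed class.  Each value that the algorithm
considers is the weight of a closed walk through a known node.  A node
belonging to the smallest value lies on a shortest cycle, so one more
run of Dijkstra's algorithm outputs such a cycle.  Integer weights that
are at least $-W$ can also be handled if there is no negative cycle.
The randomized algorithm of Bernstein, Nanongkai, and
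Wulff-Nilsen~\cite{BernsteinNW22} finds, in $\tO(n\log(W+2))$ time, a
potential that makes them nonnegative without changing the weight of
any cycle.

Excluding a topological minor instead of a minor would be as hard as
the general problem.  Replacing each node by a zero-weight directed
path that first collects its incoming arcs and then emits its outgoing
arcs turns any $m$-arc digraph into one of size $O(m)$ with the same
girth and with maximum degree three.

Two questions remain.  The first is whether the $n^{o(1)}$ factor can
be removed.  Any near-linear construction of the decomposition would
give $\tO(n)$ time, whereas we know of no linear-time algorithm even
for weighted planar digraphs.  The second concerns the dependence on
$H$, which in our algorithm is at least exponential in the parameters
of the structure theorem.  An almost-linear algorithm with polynomial
dependence on $H$ would need a new idea.

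\begin{thebibliography}{99}
\small

\bibitem{AbrahamFGN18}
I.~Abraham, A.~Filtser, A.~Gupta, and O.~Neiman.
Metric embedding via shortest path decompositions.
In {\em STOC}, 2018.

\bibitem{AbrahamG06}
I.~Abraham and C.~Gavoille.
Object location using path separators.
In {\em PODC}, 2006.

\bibitem{AlonST90}
N.~Alon, P.~Seymour, and R.~Thomas.
A separator theorem for nonplanar graphs.
{\em J. Amer. Math. Soc.}, 3(4), 1990.

\bibitem{BernsteinNW22}
A.~Bernstein, D.~Nanongkai, and C.~Wulff-Nilsen.
Negative-weight single-source shortest paths in near-linear time.
In {\em FOCS}, 2022.

\bibitem{BonnetKLLM25}
\'E.~Bonnet, T.~Korhonen, H.~Le, J.~Li, and T.~Masa\v{r}\'ik.
Separator theorem for minor-free graphs in linear time.
arXiv:2512.01587, 2025.

\bibitem{ChalermsookFN04}
P.~Chalermsook, J.~Fakcharoenphol, and D.~Nanongkai.
A deterministic near-linear time algorithm for finding minimum cuts in
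planar graphs.
In {\em SODA}, 2004.

\bibitem{ChangL13}
H.-C. Chang and H.-I. Lu.
Computing the girth of a planar graph in linear time.
{\em SIAM J. Comput.}, 42(3), 2013.  arXiv:1104.4892.

\bibitem{Djidjev10}
H.~N. Djidjev.
A faster algorithm for computing the girth of planar and bounded genus
graphs.
{\em ACM Trans. Algorithms}, 7(1), 2010.

\bibitem{Eppstein03}
D.~Eppstein.
Dynamic generators of topologically embedded graphs.
In {\em SODA}, 2003.

\bibitem{FakcharoenpholR06}
J.~Fakcharoenphol and S.~Rao.
Planar graphs, negative weight edges, shortest paths, and near linear
time.
{\em J. Comput. Syst. Sci.}, 72(5), 2006.

\bibitem{GholamiHM26}
I.~Gholami, M.~Hajiaghayi, and D.~Mittal.
Linear minimum cut and near-linear single-source shortest paths.
arXiv:2611.34911, 2026.

\bibitem{HajiaghayiJ26}
M.~Hajiaghayi and M.~JafariRaviz.
Graph minor decomposition in almost-linear time.
arXiv:2612.02453, 2026.

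\bibitem{HenzingerKRS97}
M.~R. Henzinger, P.~Klein, S.~Rao, and S.~Subramanian.
Faster shortest-path algorithms for planar graphs.
{\em J. Comput. Syst. Sci.}, 55(1), 1997.

\bibitem{KaplanMNS17}
H.~Kaplan, S.~Mozes, Y.~Nussbaum, and M.~Sharir.
Submatrix maximum queries in Monge matrices and partial Monge matrices,
and their applications.
{\em ACM Trans. Algorithms}, 13(2), 2017.

\bibitem{KarczmarzZ25}
A.~Karczmarz and D.~W. Zheng.
Subquadratic algorithms in minor-free digraphs: (weighted) distance
oracles, decremental reachability, and more.
In {\em SODA}, 2025.  arXiv:2410.12003.

\bibitem{Klein05}
P.~N. Klein.
Multiple-source shortest paths in planar graphs.
In {\em SODA}, 2005.

\bibitem{Kutz06}
M.~Kutz.
Computing shortest non-trivial cycles on orientable surfaces of bounded
genus in almost linear time.
In {\em SoCG}, 2006.

\bibitem{LackiS11}
J.~\L\k{a}cki and P.~Sankowski.
Min-cuts and shortest cycles in planar graphs in $O(n\log\log n)$ time.
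In {\em ESA}, 2011.  arXiv:1104.4890.

\bibitem{LiangL17}
H.-C. Liang and H.-I. Lu.
Minimum cuts and shortest cycles in directed planar graphs via
noncrossing shortest paths.
{\em SIAM J. Discrete Math.}, 31(1), 2017.  arXiv:1703.07964.

\bibitem{MozesNNW18}
S.~Mozes, C.~Nikolaev, Y.~Nussbaum, and O.~Weimann.
Minimum cut of directed planar graphs in $O(n\log\log n)$ time.
In {\em SODA}, 2018.  arXiv:1512.02068.

\bibitem{MozesP26}
S.~Mozes and D.~Prigan.
Distances in planar graphs are almost for free!
arXiv:2603.26313, 2026.

\bibitem{OrlinS17}
J.~B. Orlin and A.~Sede\~no-Noda.
An $O(nm)$ time algorithm for finding the min length directed cycle in
a graph.
In {\em SODA}, 2017.

\bibitem{Reif83}
J.~H. Reif.
Minimum $s$-$t$ cut of a planar undirected network in $O(n\log^2n)$
time.
{\em SIAM J. Comput.}, 12(1), 1983.

\bibitem{RobertsonS03}
N.~Robertson and P.~D. Seymour.
Graph minors. XVI. Excluding a non-planar graph.
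{\em J. Combin. Theory Ser. B}, 89(1), 2003.

\bibitem{TazariM09}
S.~Tazari and M.~M\"uller-Hannemann.
Shortest paths in linear time on minor-closed graph classes, with an
application to Steiner tree approximation.
{\em Discrete Appl. Math.}, 157(4), 2009.

\bibitem{WeimannY10}
O.~Weimann and R.~Yuster.
Computing the girth of a planar graph in $O(n\log n)$ time.
{\em SIAM J. Discrete Math.}, 24(2), 2010.

\bibitem{WulffNilsen09}
C.~Wulff-Nilsen.
Girth of a planar digraph with real edge weights in $O(n\log^3n)$ time.
Manuscript, 2009.

\end{thebibliography}
\end{document}
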